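# CP Violation in $B^\pm\to X_d\,e^+e^-$ from Annihilation of the Spectator Quark

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Existing predictions for the CP asymmetry in $B\to X_d\,e^+e^-$ take their strong phase from quark loops. A charged $B$ meson has a second source: the $u$ quark from $b\to u\bar u d$ can annihilate with the spectator into the timelike photon. We calculate the inclusive interference of this amplitude with the penguin amplitude, at leading order in $\alpha_s$ and $\Lambda/m_b$. At large $N_c$ the resulting CP-odd spectra are proportional to the $B$-meson distribution amplitudes, and two of them obey sum rules whose only hadronic parameter is $f_B$. For $1<q^2<6\ \mathrm{GeV}^2$ and exponential distribution amplitudes with $\lambda_B=0.4$ GeV, the effect adds $-3.7\%$ to the rate asymmetry, for which the best available prediction is $(-1.45\pm0.75)\%$. It also adds about $-7\%$ to the CP-odd forward-backward asymmetry, with little dependence on $\lambda_B$. The transverse soft-gluon term, so far not estimated, integrates to only 4% of the spectator term.

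## I. INTRODUCTION

The transition $b\to d\,e^+e^-$ involves three CKM products of similar size, so any rescattering phase produces direct CP violation. Krüger and Sehgal [1] obtained this phase from the $u\bar u$ and $c\bar c$ vacuum polarization and found asymmetries of $-2\%$ to $-5\%$ below the $J/\psi$. Later work refined the scale dependence and added two-loop corrections [2]. The most complete analysis, by Huber *et al.* [3], gives

$$A_{\rm CP}=(-1.45\pm0.75_{\rm scale})\%,\qquad 1<q^2<6\ \mathrm{GeV}^2 ,\tag{1.1}$$

with smaller parametric errors. This number omits the "resolved" contributions, in which the photon couples to light partons [4–7]. Its authors note that no estimate of them exists and that they could be large.

None of these predictions contains a phase that depends on the spectator. In a $B^-$, however, the sequence $b\to u\bar u d$, $u\,\bar u_{\rm spectator}\to\gamma^*$ can proceed through an on-shell $u$ quark. The effect is of second order in $\Lambda/m_b$, beyond the order treated systematically in Refs. [5, 6]. But it occurs at tree level with a Wilson coefficient near one, whereas the loop carries $1/16\pi^2$ and the small combination $3c_1+c_2$. The mechanism is known in exclusive decays from the work of Beneke, Feldmann and Seidel [8, 9]. To our knowledge, its contribution to the inclusive asymmetry has not been calculated.

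We show here that it survives the sum over final states and is numerically at least comparable to Eq. (1.1). Our treatment of nonlocal four-quark operators and their vacuum saturation follows the method of Lee, Neubert and Paz [4] for the $O_7$–$O_8$ interference in $B\to X_s\gamma$.

## II. THE EFFECTIVE HAMILTONIAN AND THE HELICITY AMPLITUDES

In the notation of Ref. [1], with $\lambda_u=V_{ub}V_{ud}^*/V_{tb}V_{td}^*$ and $O^q=c_1O_1^q+c_2O_2^q$,

$$H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{td}^*\Big\{\sum_{i=1}^{10}c_iO_i-\lambda_u\,(O^u-O^c)\Big\},\tag{2.1}$$

$$O^u=a_1(\bar d\gamma^\nu P_Lu)(\bar u\gamma_\nu P_Lb)+2c_1(\bar d\gamma^\nu P_LT^au)(\bar u\gamma_\nu P_LT^ab),\tag{2.2}$$

where $a_1=c_2+c_1/N_c$. We neglect light-quark and electron masses. The matrix element is

$$\mathcal M=\frac{4G_F}{\sqrt2}V_{tb}V_{td}^*\frac{\alpha}{4\pi}\Big\{\Big(J_\mu+\frac{16\pi^2\lambda_u}{q^2}T_\mu\Big)\bar e\gamma^\mu e+c_{10}(\bar d\gamma_\mu P_Lb)\,\bar e\gamma^\mu\gamma_5e\Big\},\tag{2.3}$$

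$$J_\mu=\xi_1\,\bar d\gamma_\mu P_Lb-\frac{2m_bc_7}{q^2}\,\bar d\,i\sigma_{\mu\nu}q^\nu P_Rb,\qquad T_\mu=i\!\int\! d^4x\,e^{iqx}\,\mathrm T\,j_\mu(x)\,(O^u-O^c)(0).\tag{2.4}$$

Here $j_\mu$ is the electromagnetic quark current, $c_7\equiv c_7^{\rm eff}$, and $c_9^{\rm eff}=\xi_1+\lambda_u\xi_2$. Below the $J/\psi$, $\xi_1$ is real up to terms of order $\alpha_s$ or $c_{3,\dots,6}$, which we drop.

Closing the quark loops in $T_\mu$ gives $\xi_2$. The up-quark loop contributes $-(16\pi^2/9)(3c_1+c_2)\Pi$, where $\Pi$ is the vector correlator and $\mathrm{Im}\,\Pi=1/4\pi$. This reproduces the absorptive part in Ref. [1] and checks the sign in Eq. (2.3).

We work in the $B$ rest frame with $q^2\sim m_b\Lambda$. The $d$ quark moves along $n=(1,0,0,1)$ and the photon along $\bar n=(1,0,0,-1)$, so that

$$n\cdot q\simeq m_b,\qquad \omega_q\equiv\bar n\cdot q\simeq m_b\hat s,\qquad \hat s=q^2/m_b^2 .\tag{2.5}$$

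It is convenient to use two-component fields, with spin quantized along $z$. From now on $u$ and $d$ denote the left-handed fields. The energetic $d$ quark has only a spin-down component, and we omit its spin label. Both chiral components of the static $b$ quark equal one spinor $\chi$, with

$$\langle B|\chi_a^\dagger\chi_b|B\rangle=\tfrac12m_B\,\delta_{ab}.\tag{2.6}$$

The current $J_\mu$ couples to two photon polarizations,

$$\epsilon_T=\frac{(0,1,i,0)}{\sqrt2},\qquad \epsilon_L=\frac{(n\cdot q)\,\bar n-\omega_q\,n}{2\sqrt{q^2}} .$$

The equations of motion give

$$\epsilon_T^*\!\cdot J=\sqrt2\,C_T\,d^\dagger\chi_\uparrow,\qquad \epsilon_L\!\cdot J=\frac{C_L}{\sqrt{\hat s}}\,d^\dagger\chi_\downarrow,\qquad C_T=\xi_1+\frac{2c_7}{\hat s},\quad C_L=\xi_1+2c_7 .\tag{2.7}$$

The angular distribution has the form [10]

$$\frac{d^2\Gamma}{d\hat s\,dz}=\frac38\big[(1+z^2)H_T+2zH_A+2(1-z^2)H_L\big].\tag{2.8}$$

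Here $z$ is the cosine of the angle between the $B$ meson and the $e^+$ in the dilepton frame. For $\bar b$ decays we use the $e^-$, so that CP invariance would make all three functions equal for $B$ and $\bar B$. Without $T_\mu$,

$$(H_T,\,H_L,\,H_A)=\Gamma_0(1-\hat s)^2\Big(2\hat s\,(C_T^2+c_{10}^2),\ \ C_L^2+c_{10}^2,\ \ -4\hat s\,c_{10}C_T\Big),\tag{2.9}$$

with $\Gamma_0=G_F^2\alpha^2m_b^5|V_{tb}V_{td}^*|^2/768\pi^5$.

## III. LONG-DISTANCE EFFECTS: ANNIHILATION OF THE SPECTATOR

We want the difference between the CP-odd rates of $B^-$ and $\bar B^0$. In the isospin limit, operators made only of heavy quarks and gluons cancel in this difference. This removes the closed loops, together with their gluonic corrections.

What remains must contain soft light-quark fields. At order $\alpha_s^0$ the penguin amplitude produces one energetic parton, the $d$ quark. A term in $T_\mu$ interferes with it only if the two uncontracted $u$ fields are soft. Photon emission from the $b$ or $d$ line then involves a real propagator of order $1/m_b$ and gives no phase. Emission from a $u$ line involves a propagator of order $1/\Lambda$, which can go on shell.

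The identity $(\bar\sigma^\nu)_{ab}(\bar\sigma_\nu)_{ce}=2\epsilon_{ac}\epsilon_{be}$ brings the weak operator to the form

$$O^u=2\big[(d^\dagger u_\downarrow)(u_\uparrow^\dagger\chi_\uparrow)-(d^\dagger u_\uparrow)(u_\uparrow^\dagger\chi_\downarrow)\big].\tag{3.1}$$

The colour structure of Eq. (2.2), including its coefficients, is understood in every such product.

For the longitudinal photon we first use current conservation. The complete $T_\mu$ satisfies $(n\cdot q)\,\bar n\cdot T+\omega_q\,n\cdot T=0$, and therefore

$$\epsilon_L\cdot T=-\frac{\sqrt{q^2}}{n\cdot q}\;n\cdot T .\tag{3.2}$$

The right-hand side requires only the leading term of the quark propagator. The two components of the current that we need are

$$\epsilon_T^*\cdot j=\sqrt2\,Q_u\,u_\downarrow^\dagger u_\uparrow,\qquad n\cdot j=2Q_u\,u_\uparrow^\dagger u_\uparrow,\qquad Q_u=\tfrac23 .\tag{3.3}$$

Let the uncontracted field in $j_\mu$ absorb a soft momentum $k$, and put $\omega=\bar n\cdot k$. Contracting $u(x)$ with $u^\dagger(0)$ gives a line of momentum $l=q-k$. Including the factor $i$ in $T_\mu$, it contributes

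$$i\,\frac{i\,l\cdot\sigma}{l^2+i0}=\frac{P_\uparrow}{\omega-\omega_q-i0}+O(1/m_b),\tag{3.4}$$

where $P_\uparrow$ projects on spin up. Soft gluons couple eikonally to this line and sum to a straight Wilson line along $\bar n$.

The other contraction, of $u(0)$ with $u^\dagger(x)$, has $l=k-q$ and gives the same expression with the opposite sign. It vanishes for the transverse photon, whose current contains $u_\downarrow^\dagger$.

Write $u(t)$ for the field at the point $t\bar n$, joined to the origin by the Wilson line. Equations (2.7) and (3.1)–(3.4) give the two hadronic amplitudes that multiply the vector lepton current:

$$\begin{aligned}\mathcal A_T&=\sqrt2\,\Big[C_T\,d^\dagger\chi_\uparrow-\lambda_u\frac{32\pi^2Q_u}{q^2}\int\frac{d\omega\;\widetilde W_T(\omega)}{\omega-\omega_q-i0}\Big],\\ \mathcal A_L&=\frac1{\sqrt{\hat s}}\Big[C_L\,d^\dagger\chi_\downarrow-\lambda_u\frac{64\pi^2Q_u}{m_b^2}\int\frac{d\omega\;\widetilde W_L(\omega)}{\omega-\omega_q-i0}\Big].\end{aligned}\tag{3.5}$$

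Here $W(t)=\int d\omega\,e^{-i\omega t}\,\widetilde W(\omega)$, and

$$\begin{aligned}W_T(t)&=(d^\dagger u_\uparrow)\big(u_\downarrow^\dagger(t)\chi_\downarrow\big)-(d^\dagger u_\downarrow)\big(u_\downarrow^\dagger(t)\chi_\uparrow\big),\\ W_L(t)&=(d^\dagger u_\downarrow)\big(u_\uparrow^\dagger(t)\chi_\uparrow\big)-(d^\dagger u_\uparrow)\big(u_\uparrow^\dagger(t)\chi_\downarrow\big)+\big(d^\dagger u_\uparrow(t)\big)(u_\uparrow^\dagger\chi_\downarrow).\end{aligned}\tag{3.6}$$

Next we sum over hadronic final states. In the squared amplitude the cut $d$ propagator is also eikonal. It places the conjugate vertex at a point $t'n$, supplies a Wilson line along $n$, and leaves the integral $\int dt'\,e^{it'(m_b-n\cdot q)}$.

The other factors vary with $n\cdot q$ only on the scale $m_b$. Integrating over $n\cdot q$ at fixed $q^2$ therefore sets $t'=0$. Up to a factor common to all terms, the sum over states replaces $d^\dagger$ by $\chi_\uparrow^\dagger$ in $\mathcal A_T$ and by $\chi_\downarrow^\dagger$ in $\mathcal A_L$.

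Let $S_T$ and $S_L$ be the operators obtained from $W_T$ and $W_L$ by these replacements, and define

$$\langle S_\lambda(t)\rangle\equiv\langle B^-|S_\lambda(t)|B^-\rangle-\langle\bar B^0|S_\lambda(t)|\bar B^0\rangle=\frac{f_B^2m_B^2}{16}\int d\omega\,e^{-i\omega t}\,\Phi_\lambda(\omega).\tag{3.7}$$

Comparison with Eq. (2.6) shows that the interference equals the term linear in the shifts

$$2\hat s\,\delta C_T=-\lambda_u\kappa\!\int\!\frac{d\omega\;\Phi_T(\omega)}{\omega-\omega_q-i0},\qquad \delta C_L=-\lambda_u\kappa\!\int\!\frac{d\omega\;\Phi_L(\omega)}{\omega-\omega_q-i0},\qquad \kappa=\frac{8\pi^2Q_uf_B^2m_B}{m_b^2}.\tag{3.8}$$

The same $\delta C_T$ enters $H_A$, because the $c_{10}$ term contains the same transverse quark current.

The functions $\Phi_\lambda$ are real, by an argument of the kind used in Ref. [5]. Consider time reversal followed by a rotation through $\pi$ about the $y$ axis. This operation is antiunitary, preserves chirality and the spin labels, leaves a $B$ meson at rest invariant, and maps $t\bar n$ to $-t\bar n$. The ordering of fields on the light ray is immaterial, since their anticommutators are isoscalar and cancel in Eq. (3.7). Hence $\langle S_\lambda(t)\rangle^*=\langle S_\lambda(-t)\rangle$, and the only strong phase in Eq. (3.8) comes from the pole.

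The normalization of $\Phi_\lambda$ is related to known matrix elements. The operator $S_T(0)$ and the first two terms of $S_L(0)$ are interchanged by reversing all spins, so rotational invariance makes their expectation values equal. By the identity used in Eq. (3.1), their sum is $\frac12(\bar b\gamma^\nu P_Lu)(\bar u\gamma_\nu P_Lb)$.

This is the operator that describes Pauli interference in $B$ lifetimes. Its colour-singlet and colour-octet matrix elements are $\frac14f_B^2m_B^2B_1$ and $\frac14f_B^2m_B^2\epsilon_1$ [11]. Consequently

$$\int_0^\infty d\omega\,\Phi_\lambda(\omega)=a_1B_1+2c_1\epsilon_1+\sigma_\lambda .\tag{3.9}$$

The remainder $\sigma_\lambda$ is minus the integral of these terms over $\omega<0$, plus, for $\lambda=L$, the integral of the third term of $S_L$ over $\omega>0$. Both pieces describe sea quarks.

So far $N_c$ has been arbitrary. At large $N_c$ a product of colour-singlet bilinears is saturated by the vacuum: the disconnected part is of order $N_c$ and the connected part of order one. Only the $B^-$ then contributes, and only through bilinears with equal spin labels. These define the distribution amplitudes [12],

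$$\langle0|u_\downarrow^\dagger(t)\chi_\downarrow|B^-\rangle=-\frac{if_Bm_B}{4}\int_0^\infty\! d\omega\,e^{-i\omega t}\phi_+(\omega),\tag{3.10}$$

and likewise $\phi_-$ with both spins up. Each is normalized to one. Only the first term in each line of Eq. (3.6) survives, so that

$$\Phi_T=a_1\phi_+,\qquad \Phi_L=a_1\phi_-,\qquad\sigma_\lambda=0,\tag{3.11}$$

up to corrections of order $1/N_c$.

Two checks are available. Taking the $B^-$-to-vacuum matrix element of the second bilinear in Eq. (3.6) reproduces the tree-level $B\to\gamma^*$ form factors in Eqs. (3.5) and (3.13) of Ref. [13], including their signs. In addition, the sum-rule values $B_1\simeq1.03$ and $\epsilon_1\simeq-0.11$ [14] place $a_1B_1+2c_1\epsilon_1$ within 10% of its large-$N_c$ value $a_1$.

## IV. CP-VIOLATING ASYMMETRIES AND SUM RULES

For $X=T,L,A$ define

$$\Delta_X=\tfrac12\big[H_X(B^-)-H_X(B^+)\big]-\tfrac12\big[H_X(\bar B^0)-H_X(B^0)\big],\tag{4.1}$$

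where the neutral widths refer to unmixed mesons. CP conjugation replaces $\lambda_u$ by $\lambda_u^*$ and leaves the pole prescription unchanged. The CP-odd part of $\mathrm{Re}\,\delta C_L$ is therefore $\pi\kappa\,\mathrm{Im}\lambda_u\,\Phi_L(\omega_q)$, and similarly for $2\hat s\,\delta C_T$. Inserting this in Eq. (2.9) gives our main result:

$$\boxed{\ \begin{pmatrix}\Delta_T\\ \Delta_L\\ \Delta_A\end{pmatrix}=-\,\mathcal G\,m_b\,(1-\hat s)^2\begin{pmatrix}C_T\,\Phi_T(m_b\hat s)\\ C_L\,\Phi_L(m_b\hat s)\\ -c_{10}\,\Phi_T(m_b\hat s)\end{pmatrix},\qquad \mathcal G=\frac{G_F^2\alpha^2\,\mathcal J\,f_B^2m_Bm_b^2}{72\pi^2}\ }\tag{4.2}$$

Here $\mathcal J=-|V_{tb}V_{td}^*|^2\,\mathrm{Im}\lambda_u$ is the Jarlskog invariant. Equivalently, $\mathcal G=-\Gamma_0K\,\mathrm{Im}\lambda_u$, with

$$K=\frac{32\pi^3}{3}\,\frac{f_B^2m_B}{m_b^3}=0.57 .\tag{4.3}$$

The numerical factor thus compensates the suppression by $m_b^{-3}$. The ratio $\Delta_T/\Delta_A=-C_T/c_{10}$ is free of hadronic functions for any $N_c$.

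Now integrate from threshold to a point $\hat s_0$ with $\Lambda\ll m_b\hat s_0\ll m_b$. Equations (3.9) and (3.11) give two sum rules,

$$\int_0^{\hat s_0}\!\frac{d\hat s\;\Delta_A}{(1-\hat s)^2\,c_{10}}=a_1\mathcal G,\qquad \int_0^{\hat s_0}\!\frac{d\hat s\;\Delta_L}{(1-\hat s)^2\,C_L}=-a_1\mathcal G ,\tag{4.4}$$

with $\tau_{B^+}\mathcal G=3.7\times10^{-9}$. At finite $N_c$, $a_1$ is replaced by the right-hand side of Eq. (3.9).

These relations do not depend on the shapes of $\phi_\pm$. They are linear in the spectral function of the photon channel, so they need no model of the $\rho$ and $\omega$ peaks. Beyond tree level they acquire a logarithmic dependence on $\hat s_0$, as do the moments of $\phi_+$ [15].

The effect of a cut on the hadronic mass is found by not integrating over $n\cdot q$. At large $N_c$ the first bilinear in $S_\lambda$ is then extended along $n$. Since $n\leftrightarrow\bar n$ interchanges the spin labels in Eq. (3.10), it gives $\phi_+(\omega')$ for $T$ and $A$, and $\phi_-(\omega')$ for $L$. The argument is $\omega'=m_B-n\cdot q\simeq M_X^2/m_b$. The cut therefore multiplies Eq. (4.2) by

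$$F_\pm=\int_0^{M_{\rm cut}^2/m_b}d\omega'\,\phi_\pm(\omega').\tag{4.5}$$

For a finite bin in $q^2$ we define

$$D_{T,L}=\frac1{\Gamma_{\rm bin}}\int d\hat s\,\Delta_{T,L},\qquad D=D_T+D_L,\qquad D_{\rm FB}=\frac{3}{4\Gamma_{\rm bin}}\int d\hat s\,\Delta_A .\tag{4.6}$$

Here $\Gamma_{\rm bin}$ is the CP-averaged neutral width in the bin, which we evaluate from Eq. (2.9). If the CP-averaged charged width is $(1+r)\Gamma_{\rm bin}$, then

$$(1+r)\,A_{\rm CP}(B^\pm)=A_{\rm CP}(B^0)+D .\tag{4.7}$$

The left-hand side is normalized to the quark-level rate, as in Refs. [1, 3]. The measurable, CP-even quantity $r$ includes the square of the annihilation amplitude, and we do not evaluate it.

Binned values require a shape for $\phi_\pm$. We use the exponential model [12], for which all integrals are elementary (Appendix B). A lattice calculation [16] finds $\lambda_B=0.340(20)$ GeV at $\mu=1$ GeV and $0.423(28)$ GeV at $\mu=m_D$. The relevant scale is about 1.5 GeV, so we take $0.4$ GeV as the central value. Table I gives the results.

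**Table I.** Spectator contributions in per cent, without a cut on $M_X$. The bin is $1<q^2<6\ \mathrm{GeV}^2$ except in the last column. Entries are rounded separately.

| $\lambda_B$ (GeV) | $D_T$ | $D_L$ | $D$ | $D_{\rm FB}$ | $D$ for $3.5<q^2<6\ \mathrm{GeV}^2$ |
|---|---|---|---|---|---|
| 0.3 | $+4.8$ | $-6.1$ | $-1.3$ | $-7.5$ | $-3.2$ |
| 0.4 | $+3.2$ | $-6.8$ | $-3.7$ | $-6.8$ | $-4.7$ |
| 0.5 | $+2.1$ | $-7.1$ | $-5.0$ | $-6.0$ | $-5.5$ |

The transverse and longitudinal terms partly cancel because $C_T$ is negative below $3.1\ \mathrm{GeV}^2$. No such cancellation occurs in $D_L$, in $D_{\rm FB}$, or in the upper bin. For $\lambda_B=0.4$ GeV, a cut at $M_X=2$ GeV gives $F_+=0.62$ and $F_-=0.88$, so most of the effect is retained.

The binned results assume quark–hadron duality in $q^2$, which can be tested below the bin. In the transverse form factor of Ref. [13], the $\rho$ and $\omega$ poles correspond to a fraction

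$$\frac{2\xi_\perp\,(f_\rho m_\rho/2+f_\omega m_\omega/6)}{Q_uf_Bm_B}\simeq0.09$$

of the norm of $\phi_+$, where $\xi_\perp\simeq0.27$ is the $B\to\rho$ form factor [17]. Our central model places a fraction $0.10$ below $1\ \mathrm{GeV}^2$.

We finally consider the up-quark loop with one soft gluon, which is the resolved term singled out in Ref. [3]. It cancels in $\Delta_X$ but contributes to $A_{\rm CP}(B^0)$. For a transverse photon, the massless limit of the kernel in Eqs. (23) and (24) of Ref. [7], before the real part is taken, amounts to

$$2\hat s\,\delta C_T^{\,g}=-\lambda_u\frac{2Q_uc_2}{m_b}\int d\omega\,h_{17}(\omega)\int_0^1\frac{y\,dy}{\omega_q+y\omega+i0}.\tag{4.8}$$

The soft function $h_{17}$ is real and even, with $\int d\omega\,h_{17}=2\lambda_2$ [5, 7]. By Eq. (2.7), the same shift applies to the transverse interference with $\xi_1$ and $c_{10}$.

The imaginary part of the $y$ integral is $-\pi\,\omega_q\,\theta(-\omega-\omega_q)/\omega^2$. The gluon therefore acts like a term $-(2Q_uc_2/m_b)\,g(\omega_q)$ in place of $\kappa\Phi_T(\omega_q)$, where

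$$g(\omega)=\omega\int_\omega^\infty\frac{d\omega'}{\omega'^2}\,h_{17}(\omega'),\qquad\int_0^\infty d\omega\,g(\omega)=\frac{\lambda_2}{2}.\tag{4.9}$$

The second equality follows by interchanging the integrations. Whatever the shape of $h_{17}$, the two contributions to the CP-odd part of $H_A$, integrated as in Eq. (4.4), are in the ratio

$$\frac{\text{soft gluon}}{\text{spectator}}=-\frac{c_2\lambda_2m_b}{8\pi^2a_1f_B^2m_B}=-0.04 .\tag{4.10}$$

For the rate asymmetry in a bin $\hat s_1<\hat s<\hat s_2$, the same interchange gives

$$\delta A_{\rm CP}^{\,g}=-\frac{4\pi Q_uc_2\,\mathrm{Im}\lambda_u}{m_b^2}\,\frac{\Gamma_0}{\Gamma_{\rm bin}}\int_{m_b\hat s_1}^\infty\! d\omega\,h_{17}(\omega)\,k(\omega),\tag{4.11}$$

$$k(\omega)=\frac{m_b^2}{\omega^2}\int_{\hat s_1}^{\min(\omega/m_b,\,\hat s_2)}d\hat s\;\hat s\,(1-\hat s)^2\,C_T .\tag{4.12}$$

For $1<q^2<6\ \mathrm{GeV}^2$ the prefactor is $0.029\ \mathrm{GeV}^{-2}$. The weight $k$ runs from a minimum of $-1.7$ near $\omega=0.35$ GeV to a maximum of $0.06$ at $\omega=m_b\hat s_2$. If $h_{17}$ does not change sign, $\delta A_{\rm CP}^{\,g}$ thus lies between $-0.6\%$ and $+0.02\%$. In general its magnitude is at most $0.6\%$ times $\int|h_{17}|/\!\int h_{17}$.

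## V. CONCLUSIONS

1. The CP asymmetry of $B^\pm\to X_d\,e^+e^-$ contains a tree-level spectator term, Eq. (4.2), that is absent from Refs. [1–3]. With our central parameters it changes the charged-$B$ prediction for $1<q^2<6\ \mathrm{GeV}^2$ from $-1.45\%$ to about $-5\%$, in the normalization of Eq. (4.7).

2. The charged-minus-neutral differences $\Delta_X$ are free of the closed loops, and hence of the scale uncertainty in Eq. (1.1). At leading order and large $N_c$, the integrals (4.4) depend on hadronic structure only through $f_B$.

3. The forward-backward and longitudinal components are the more promising signals. Each receives between $-6\%$ and $-7.5\%$ for $0.3\le\lambda_B\le0.5$ GeV, four to five times the size of Eq. (1.1).

4. The transverse soft-gluon term is formally of lower order in $\Lambda/m_b$, but its integral is 4% of that of the spectator term.

5. The calculation has the following limits.

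   (i) It is a tree-level, leading-power derivation. We have not proved factorization to all orders.

   (ii) Corrections of order $\alpha_s$, $\Lambda/m_b$ and $1/N_c$ are not calculated. Independent errors of 30% on $D_T$ and $D_L$ would give $\pm2.3$ percentage points on $D$, in addition to the dependence on $\lambda_B$. This figure is a judgement, not a bound.

   (iii) The longitudinal soft-gluon term and the resolved charm loop have not been evaluated. They affect the charged and neutral asymmetries equally and cancel in Eqs. (4.2) and (4.4).

A test of the CKM mechanism in this decay should therefore treat charged and neutral mesons separately. An asymmetry several times larger than Eq. (1.1) in the self-tagging charged mode would be consistent with the standard model.

## APPENDIX A: INPUT PARAMETERS

We use rounded values, with Wilson coefficients at $\mu\simeq m_b$ and with $\xi_1$ held constant over the bin:

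$$\begin{gathered}c_7=-0.30,\quad \xi_1=4.4,\quad c_{10}=-4.1,\quad c_1=-0.25,\quad c_2=1.1,\quad a_1=1.0,\\ m_b=4.8\ \mathrm{GeV},\quad m_B=5.279\ \mathrm{GeV},\quad f_B=0.190\ \mathrm{GeV},\quad \lambda_2=0.12\ \mathrm{GeV}^2,\\ (\rho,\eta)=(0.16,\,0.35),\quad \lambda_u=0.014-0.423\,i,\quad \mathcal J=3.1\times10^{-5},\\ \alpha=1/132,\quad \tau_{B^+}=1.638\ \mathrm{ps},\quad f_\rho=0.213\ \mathrm{GeV},\quad f_\omega=0.197\ \mathrm{GeV}.\end{gathered}\tag{A1}$$

## APPENDIX B: BIN INTEGRALS

The exponential model is

$$\phi_+(\omega)=\frac{\omega}{\lambda_B^2}\,e^{-\omega/\lambda_B},\qquad \phi_-(\omega)=\frac{1}{\lambda_B}\,e^{-\omega/\lambda_B}.\tag{B1}$$

Put $\beta=\lambda_B/m_b$ and $x_i=\hat s_i/\beta$, and define

$$N_-=\int_{x_1}^{x_2}dx\,(1-\beta x)^2e^{-x},\qquad N_+=\int_{x_1}^{x_2}dx\;x\,(1-\beta x)^2e^{-x}.\tag{B2}$$

Equations (3.11), (4.2) and (4.6) then give

$$(D_T,\,D_L,\,D_{\rm FB})=\frac{a_1K\,\mathrm{Im}\lambda_u}{\Gamma_{\rm bin}/\Gamma_0}\Big(\xi_1N_++\frac{2c_7}{\beta}N_-,\ \ C_LN_-,\ \ -\tfrac34c_{10}N_+\Big),\tag{B3}$$

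$$\frac{\Gamma_{\rm bin}}{\Gamma_0}=\int_{\hat s_1}^{\hat s_2}d\hat s\,(1-\hat s)^2\Big(20.69+72.34\,\hat s+\frac{0.72}{\hat s}\Big).\tag{B4}$$

**Table II.** The normalization and the pairs $(N_-,N_+)$ used in Table I.

| $q^2$ bin (GeV$^2$) | $\Gamma_{\rm bin}/\Gamma_0$ | $\lambda_B=0.3$ GeV | $\lambda_B=0.4$ GeV | $\lambda_B=0.5$ GeV |
|---|---|---|---|---|
| $[1,6]$ | 5.87 | (0.394, 0.592) | (0.438, 0.542) | (0.452, 0.476) |
| $[3.5,6]$ | 2.67 | (0.0475, 0.1437) | (0.0764, 0.1764) | (0.0972, 0.1817) |
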